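\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\mac}[1]{^{\langle #1\rangle}}
\newcommand{\ol}{\overline}

\title[Level and Gorenstein $h$-vectors]{Level $h$-vectors of socle degree 3 and Gorenstein $h$-vectors of socle degrees 6 and 7}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all $h$-vectors of graded artinian level algebras of socle degree 3, in every codimension and type. We also determine, in every codimension, the Gorenstein $h$-vectors of socle degrees 6 and 7, apart from those having two peaks separated by a valley deeper than an explicit bound. In particular, we characterize the unimodal ones. Nonunimodality first occurs in codimension 12 for level algebras of socle degree 3, and in codimension 8 for Gorenstein algebras of socle degree 6. The results hold over any infinite field.
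\end{abstract}

\maketitle

\section{Introduction}

The problem of describing the $h$-vectors of graded artinian level algebras, and especially of Gorenstein algebras, goes back to Stanley \cite{St}. It has been solved in codimension 2, and for Gorenstein algebras in codimension 3; see \cite{PSZ} for an account. If instead one fixes the socle degree and lets the codimension vary, the problem is elementary for level algebras of socle degree 2. The next case, that of the vectors $(1,r,a,t)$, has remained open. Geramita, Harima, Migliore and Shin \cite{GHMS} settled it for $r=3$, and obstructions valid for all $r$ were found in \cite{CI,GHMS,Za}. De Stefani \cite{DS} answered the corresponding question for local algebras that need not be graded.

In the Gorenstein case, every \emph{SI-sequence} occurs \cite{Ha}. These are the symmetric vectors whose first half has an $O$-sequence as its first difference. Stanley's example $(1,13,12,13,1)$ shows that other vectors occur too. Migliore and Zanello \cite{MZ} proved that nonunimodality begins in codimension 13 for socle degree 4, and in codimension 17 for socle degree 5. They listed the Gorenstein $h$-vectors of those socle degrees up to codimensions 17 and 25, respectively; see \cite{AMS,BGIZ,MNZ1,MNZ2,PSZ} for related work. A new difficulty appears in socle degree 6, where even a unimodal Gorenstein $h$-vector need not be an SI-sequence \cite{MZ2}.

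Our first main result, Theorem \ref{level}, is a complete numerical characterization of the level $h$-vectors $(1,r,a,t)$. It implies that the smallest nonunimodal one is $(1,12,11,12)$, the truncation of the vector that \cite{MZ} shows not to be Gorenstein.

Our second main result, Theorem \ref{three}, holds in every socle degree. It says exactly which triples occur as three consecutive entries in the first half of a Gorenstein $h$-vector, provided the middle one is not a strict peak. In degrees $1,2,3$ it also covers peaks followed by a drop of bounded size. In socle degrees 6 and 7 these three entries determine the vector. We thus obtain all unimodal Gorenstein $h$-vectors of those socle degrees, and all nonunimodal ones outside an explicit range. We do not classify that range, but we go far enough into it to show that nonunimodality in socle degree 6 begins in codimension 8 (Theorem \ref{eight}).

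The usual approach \cite{MNZ1,MNZ2,MZ} is to reduce modulo a general linear form. We use instead a linear form whose coefficients are noncommuting indeterminates. Macaulay's theorem still applies to the quotient. In addition, by a theorem of Cohn, the kernel of multiplication by this form is accounted for by an ideal of the original algebra. The lower bounds coming from the kernel and from the cokernel can therefore be added. Linear forms with coefficients in a division ring also appear, in a different role, in recent work on the Eisenbud--Green--Harris conjecture \cite{OA}. Our constructions combine Stanley's trivial extensions with finite sets of points.

\section{Preliminary facts}

Throughout, $k$ is an infinite field and $R=k[x_1,\dots,x_r]$. A standard graded artinian algebra $A=R/I$ has \emph{$h$-vector} $(1,h_1,\dots,h_e)$, where $h_j=\dim A_j$ and $h_e>0$. Its \emph{codimension} is $h_1$ and its \emph{socle degree} is $e$. It is \emph{level of type $h_e$} if its socle is $A_e$, and \emph{Gorenstein} if moreover $h_e=1$.

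If $n=\binom{n_d}{d}+\dots+\binom{n_j}{j}$ with $n_d>\dots>n_j\ge j\ge1$, put
\[
n\mac d=\binom{n_d+1}{d+1}+\dots+\binom{n_j+1}{j+1},
\]
and let $0\mac d=0$. An \emph{$O$-sequence} is a sequence of nonnegative integers $\ell_0=1,\ell_1,\dots$ with $\ell_{d+1}\le\ell_d\mac d$ for $d\ge1$. We also count the zero sequence as an $O$-sequence.

\begin{definition}
Let $n\ge0$ and $d\ge1$. Among the $O$-sequences with entry $n$ in degree $d$ there is an entrywise least one, obtained by inverting the above bound one degree at a time. Denote its entry of degree $j\le d$ by $[n]_{d,j}$, and set
\[
\rho_d(n)=\sum_{j=0}^{d-1}[n]_{d,j},\qquad \sigma_d(n)=\rho_d(n)+n.
\]
All these functions are nondecreasing in $n$. We abbreviate $\rho=\rho_2$. Thus $\rho(n)$ is the least integer $p\ge0$ with $\binom p2\ge n$.
\end{definition}

Let $D$ be the free skew field over $k$ on $\lambda_1,\dots,\lambda_r$ (see \cite{Co}). Let $D[x]=D\otimes_kR$, so that the variables $x_c$ are central. The theorems of Macaulay and Gotzmann hold over $D$.

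\begin{lemma}\label{MG}
Let $J\subset D[x]$ be a graded left ideal, and let $\ell_j=\dim_D(D[x]/J)_j$.
\begin{itemize}
\item[(i)] $\ell$ is an $O$-sequence.
\item[(ii)] If $J$ is generated in degrees $\le d+1$ and $\ell_{d+1}=\ell_d\mac d$, then $\ell_{j+1}=\ell_j\mac j$ for all $j\ge d$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix a monomial order. The leading monomials of $J$ span a monomial ideal $G\subset R$, and the monomials outside $G$ form a $D$-basis of $D[x]/J$. So (i) follows from Macaulay's theorem \cite[Theorem 4.2.10]{BH}.

In (ii), Macaulay's bound forces $G_{d+1}=R_1G_d$. Hence $(G_d)$ is a Gotzmann ideal: its quotient has maximal growth from degree $d$ on \cite[Theorem 4.3.3]{BH}, and it has a linear resolution \cite{HH}. Take a monic basis of $J_d$ with distinct leading monomials. It generates $J_{\ge d}$, and its $S$-pairs of degree $d+1$ reduce to zero. Buchberger's criterion, whose proof is unchanged over $D$, now gives $G_{\ge d}=(G_d)$.
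\end{proof}

For a finitely generated graded $R$-module $N$, define
\[
L\colon D\otimes_kN_j\longrightarrow D\otimes_kN_{j+1},\qquad
\delta\otimes n\longmapsto\sum_c\delta\lambda_c\otimes x_cn.
\]
We call this map \emph{$L$ on $N$ in degree $j$}. Together these maps form an endomorphism of the left $D[x]$-module $D\otimes N$, whose cokernel we denote by $\ol N$. The functor $N\mapsto\ol N$ is right exact. If $A$ is a quotient of $R$, then $\ol A$ is cyclic, so its Hilbert function over $D$ is an $O$-sequence.

The next result is Cohn's formula for the rank of a matrix of linear forms over the free skew field; see \cite{Co} and \cite[Theorem 1]{FR}.

\begin{theorem}\label{cohn}
The rank of $L$ on $N$ in degree $j$ is the minimum of $\dim(N_j/U)+\dim W$, taken over all $k$-subspaces $U\subset N_j$ and $W\subset N_{j+1}$ with $R_1U\subset W$. Equivalently, the kernel has dimension
\[
\max_{U\subset N_j}\,(\dim U-\dim R_1U).
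\]
\end{theorem}

Replacing $U$ and $W$ by their annihilators shows that $L$ has the same rank on the dual pair $N_{j+1}^*,N_j^*$.

We use inverse systems in the following form. Let $T$ be a standard graded algebra and $\Phi\subset T_e^*$ a subspace of dimension $t>0$. Then $T$ has a level quotient $A$, of socle degree $e$ and type $t$, such that $A_j^*\subset T_j^*$ is spanned by the functionals $f\mapsto\phi(gf)$ with $\phi\in\Phi$ and $g\in T_{e-j}$. We write $\ev_z$ for evaluation at a point $z$. The next lemma is well known (see \cite{Ia}).

\begin{lemma}\label{addpoint}
Suppose $\phi\in R_e^*$ defines a Gorenstein algebra with $h$-vector $h$. For general $z\in k^r$, the algebra defined by $\phi+\ev_z$ has dimension $\min(h_j+1,\dim R_j)$ in each degree $j\le e/2$.
\end{lemma}

\begin{proof}
We are adding a matrix of rank one to the matrix of the pairing $R_j\times R_{e-j}\to k$. Evaluations span $R_j^*$ and $R_{e-j}^*$. So if the rank is not maximal, the added column and row lie outside the old column and row spaces, and the rank goes up by one. Maximal rank is preserved for general $z$, since it is preserved for $z=0$.
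\end{proof}

Let $\beta$ be a finite $O$-sequence. Choosing the first $\beta_j$ monomials of each degree $j$ in reverse lexicographic order gives an order ideal of monomials in $n=\beta_1$ variables. Fix distinct scalars $\xi_0=0,\xi_1,\xi_2,\dots$ in $k$. To the monomial with exponents $(c_1,\dots,c_n)$ associate the point $(1,\xi_{c_1},\dots,\xi_{c_n})$, and call the resulting set $X(\beta)$. We write $H_X$ for the Hilbert function of a set of points $X$.

\begin{theorem}[\cite{GGR}]\label{points}
We have $H_{X(\beta)}(j)=\beta_0+\dots+\beta_j$. If $\gamma\le\beta$ entrywise, then $X(\gamma)\subset X(\beta)$, after appending zero coordinates.
\end{theorem}

Finally, we recall a theorem of Horn \cite{Ho}.

\begin{theorem}\label{horn}
A finite set $Z$ of vectors is a union of $\tau$ linearly independent sets if and only if $|S|\le\tau\dim\langle S\rangle$ for all $S\subset Z$.
\end{theorem}

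\section{Main Results}

Our necessary conditions come from the following two lemmas.

\begin{lemma}\label{split}
Let $A$ be a standard graded algebra. Choose $U\subset A_j$ maximizing $\dim U-\dim A_1U$, and put $Q=UA$ and $B=A/Q$. Then:
\begin{itemize}
\item[(i)] $L$ is surjective on $Q$ in all degrees $\ge j$;
\item[(ii)] $L$ is injective on $B$ in degree $j$;
\item[(iii)] $\ol B_d=\ol A_d$ for all $d>j$.
\end{itemize}
\end{lemma}

\begin{proof}
By Theorem \ref{cohn}, the kernel of $L$ on $Q$ in degree $j$ has dimension $\dim Q_j-\dim Q_{j+1}$. So $\ol Q_{j+1}=0$. Since $\ol Q$ is generated in degree $j$, this proves (i), and (iii) follows by right exactness. If $U\subset U'\subset A_j$, the choice of $U$ gives $\dim(U'/U)\le\dim(A_1U'/A_1U)$. Theorem \ref{cohn} now yields (ii).
\end{proof}

\begin{lemma}\label{size}
Let $B$ be a standard graded algebra on which $L$ is injective in degree $j$, and let $n=\dim B_{j+1}-\dim B_j$. Then
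\[
\dim B_j\ge\rho_{j+1}(n),\qquad \dim B_{j+1}\ge\sigma_{j+1}(n).
\]
\end{lemma}

\begin{proof}
We may assume $n>0$. The forms $f$ of degree $d<j$ with $fB_{j-d}=0$ span an ideal that vanishes in degrees $\ge j$. Dividing by it, we may assume that $B$ has no socle below degree $j$. Then the same holds for $D\otimes B$. The kernel of $L$ is a submodule vanishing in degree $j$, so it vanishes in all lower degrees. Therefore $\dim B_j=\sum_{d\le j}\dim\ol B_d$. The Hilbert function of $\ol B$ is an $O$-sequence with entry $n$ in degree $j+1$, and the result follows.
\end{proof}

For existence we use one construction. Let $X$ be a finite set of points, each written with first coordinate 1, and let $Z_1,\dots,Z_s\subset X$. Let $T$ be the homogeneous coordinate ring of $X$, and view each $T_j$ as a space of functions on $X$. Put
\[
E=\bigoplus_{j\ge1}E_j,\qquad E_j=k^{Z_1}\oplus\dots\oplus k^{Z_s},
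\]
with $T$ acting by pointwise multiplication. The trivial extension $T'=T\oplus E$, in which $E^2=0$, is standard graded. Extend each $\ev_z$ by zero on $E$, and define functionals on $T'_e$ by
\[
\phi_l(f,v)=\sum_{z\in X}f(z)+\sum_{z\in Z_l}v_l(z)\qquad(1\le l\le s).
\]

\begin{lemma}\label{build}
Let $A$ be the level quotient of $T'$ defined by $\phi_1,\dots,\phi_s$ together with any functionals vanishing on $E_e$. Let $1\le j<e$.
\begin{itemize}
\item[(i)] We have $\ev_z\in A_j^*$ if $z$ lies in some $Z_l$, or if $s\ge1$ and the indicator function of $z$ lies in $T_{e-j}$.
\item[(ii)] If $\ev_z\in A_j^*$ for all $z\in X$, then
\[
\dim A_d=H_X(d)+\sum_{l=1}^sH_{Z_l}(e-d)\qquad(1\le d\le j).
\]
\end{itemize}
\end{lemma}

\begin{proof}
(i) If $z\in Z_l$, contract $\phi_l$ with the corresponding unit vector of $E_{e-j}$. Otherwise, contract $\phi_1$ with the indicator function of $z$.

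(ii) Contracting with the first coordinate gives $\ev_z\in A_d^*$ for $d\le j$. Hence the elements of $A_d^*$ vanishing on $E_d$ form all of $T_d^*$. The restriction of $A_d^*$ to $E_d$ is spanned by the functionals $v\mapsto\sum_{z\in Z_l}g(z)v_l(z)$ with $g\in T_{e-d}$. It therefore has dimension $\sum_lH_{Z_l}(e-d)$.
\end{proof}

We can now classify the level $h$-vectors of socle degree 3.

\begin{theorem}\label{level}
Let $r,a,t$ be positive integers. Then $(1,r,a,t)$ is a level $h$-vector if and only if $a\le rt$ and there exist an integer $g_0\ge0$ and positive integers $g_1,\dots,g_s\le g_0$, with $0\le s\le t$, such that
\begin{align}
a-r&=g_0-(g_1+\dots+g_s),\label{L1}\\
r&\ge\rho(g_0)+\sum_{l=1}^s\bigl(g_l+\rho(g_l)\bigr),\label{L2}\\
t&\le a+g_0\mac2-\sum_{l=1}^s\bigl(\rho(g_l)-1\bigr).\label{L3}
\end{align}
\end{theorem}

\begin{proof}
Let $A$ be level with this $h$-vector. Since $A_2$ embeds in $\operatorname{Hom}(A_1,A_3)$, we have $a\le rt$. Apply Lemma \ref{split} with $j=1$, and put $g_0=\dim\ol A_2$ and $b_j=\dim B_j$. Lemmas \ref{split}, \ref{size} and \ref{MG} give
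\begin{equation}\label{Bpart}
b_2=b_1+g_0,\qquad b_1\ge\rho(g_0),\qquad b_3\le b_2+g_0\mac2.
\end{equation}

Let $N$ be the $A$-module dual to $Q$, graded by $N_j=Q_{3-j}^*$. The socle of $Q$ lies in degree 3, so $N$ is generated by $N_0$. By Lemma \ref{split}(i) and duality, $L$ is injective on $N$ in degrees 0 and 1.

Choose a $k$-basis $n_1,\dots,n_{s'}$ of $N_0$, and note that $s'\le t$. Filter $\ol N$ by the submodules generated by $n_1,\dots,n_l$. The map $A\to N$ sending 1 to $n_l$ shows that the $l$-th factor is a quotient of $\ol A$. Its Hilbert function is therefore an $O$-sequence $(1,\pi_l,g_l)$ with $g_l\le g_0$. In particular, $1+\pi_l\ge\rho(g_l)$. The injectivity of $L$ gives
\[
\dim Q_3=s',\qquad \dim Q_2=\sum_l(1+\pi_l),\qquad \dim Q_1=\sum_l(1+\pi_l+g_l).
\]
Combining this with \eqref{Bpart}, we obtain
\[
a-r=g_0-\sum_lg_l,\quad r\ge\rho(g_0)+\sum_l(1+\pi_l+g_l),\quad t\le a+g_0\mac2-\sum_l\pi_l.
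\]
Discarding the indices with $g_l=0$ yields \eqref{L1}--\eqref{L3}.

Conversely, choose a solution with $g_0$ as small as possible, ordered so that $g_1\ge\dots\ge g_s$. Put
\[
b_1=r-\sum_{l=1}^s\bigl(g_l+\rho(g_l)\bigr),\qquad b_2=b_1+g_0=a-\sum_{l=1}^s\rho(g_l).
\]
Then $b_1\ge\max(1,\rho(g_0))$, and \eqref{L3} reads $t-s\le b_2+g_0\mac2$. Let $Z_l=X(1,\rho(g_l)-1,g_l)$. We use Lemma \ref{build} with $e=3$. It suffices to find a set $X$ containing all the $Z_l$, with $H_X(1)=b_1$ and $H_X(2)=b_2$, and $t-s$ independent functionals on $T_3$, such that every $\ev_z$ lies in $A_2^*$.

\medskip
\noindent\underline{Case 1}: $t-s\ge b_2$. Take $X=X(1,b_1-1,g_0,t-s-b_2)$, and use all $t-s$ evaluations as the additional functionals.

\medskip
\noindent\underline{Case 2}: $t-s<b_2$ and $s\ge1$. If $g_0>g_1$, lower $g_0$ and $g_s$ by one, deleting $g_s$ if it becomes zero. This preserves \eqref{L1} and \eqref{L2}. It preserves \eqref{L3} as well, since $b_2$ does not decrease and $t-s$ increases by at most one. So minimality forces $g_0=g_1$.

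Take $X=X(1,b_1-1,g_0)$. Each point of $X\setminus Z_1$ corresponds to a variable dividing no other monomial of the order ideal. Its indicator function is therefore a multiple of a coordinate. By Lemma \ref{build}(i), every $\ev_z$ lies in $A_2^*$. We may add any $t-s$ independent functionals on $T_3$, which has dimension $b_2$.

\medskip
\noindent\underline{Case 3}: $t<b_2$ and $s=0$. Here $r\le a\le\binom{r+1}2$ and $t<a\le rt$. Let $X$ consist of $a$ general points of $\mathbb P^{r-1}$. Partition $X$ into $t$ nonempty sets of at most $r$ points, and for each set take the sum of its evaluations. Each set is linearly independent, so contracting with linear forms produces every $\ev_z$.
\end{proof}

\begin{corollary}
Nonunimodal level $h$-vectors of socle degree 3 and codimension $r$ exist if and only if $r\ge12$. For $r=12$, the only one is $(1,12,11,12)$.
\end{corollary}

\begin{proof}
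Suppose $r>a<t$. By \eqref{L1}, we have $g_1+\dots+g_s>g_0$, so $s\ge2$. Then \eqref{L3} gives $g_0\mac2\ge3$, so $g_0\ge3$. Hence $\sum_{l\ge1}g_l\ge4$ and $\sum_{l\ge1}\rho(g_l)\ge5$, and \eqref{L2} gives $r\ge12$. Equality forces $g_0=3$, $s=2$, $a=11$ and $t=12$. Conversely, $(g_0,g_1,g_2)=(3,3,1)$ shows that $(1,r,r-1,r)$ is level for all $r\ge12$.
\end{proof}

\begin{remark}
Theorem \ref{level} also determines all possible socles in socle degree 3. Suppose we want $h$-vector $(1,r,a,t)$, with socle of dimensions $s_1$ and $s_2$ in degrees 1 and 2. If $s_2=0$, this is possible exactly when $(1,r-s_1,a,t)$ is level. If $s_2>0$, it is possible exactly when $a\le\binom{r-s_1+1}2$ and $(1,r',a-s_2,t)$ is level for some $r'\le r-s_1$. For necessity, consider the submodule of the inverse system generated by its cubics. For sufficiency, adjoin $s_2$ general quadrics in $r-s_1$ variables, and then $s_1$ new variables.
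\end{remark}

Next we consider Gorenstein algebras. The following two propositions hold in every socle degree.

\begin{proposition}\label{necessary}
Let $A$ be Gorenstein with $h$-vector $(1,h_1,\dots,h_e)$. Then the $O$-sequence $\ell_j=\dim\ol A_j$ satisfies, for $1\le j<e$,
\begin{equation}\label{G}
h_{j+1}-h_j=\ell_{j+1}-\ell_{e-j},\qquad
h_j\ge\rho_{j+1}(\ell_{j+1})+\sigma_{e-j}(\ell_{e-j}).
\end{equation}
\end{proposition}

\begin{proof}
Since $A$ is self-dual, $L$ has the same rank in degrees $j$ and $e-j-1$. So its kernel in degree $j$ has dimension $\ell_{e-j}$, which proves the equality.

Take $Q$ and $B$ as in Lemma \ref{split}. By Lemma \ref{size}, $\dim B_j\ge\rho_{j+1}(\ell_{j+1})$. The algebra $C=A/(0:Q)$ is dual to $Q$, with $C_d=Q_{e-d}^*$. Hence $L$ is injective on $C$ in all degrees $\le e-j-1$, and
\[
\dim C_{e-j}-\dim C_{e-j-1}=\dim Q_j-\dim Q_{j+1}=\ell_{e-j}.
\]
Lemma \ref{size} gives $\dim Q_j=\dim C_{e-j}\ge\sigma_{e-j}(\ell_{e-j})$. Now add the two bounds.
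\end{proof}

For example, suppose $e=4$ and $h_1>h_2$. Then $\ell_3>\ell_2$, so $\ell_2\ge3$ and $\ell_3\ge4$. Thus $h_1\ge3+10$, which recovers the bound 13 of \cite{MZ}.

\begin{proposition}\label{sufficient}
Let $e\ge2$, and let $\gamma\le\beta$ be finite $O$-sequences with $\beta\ne0$ and $\beta_d=\gamma_d$ for $d>e/2$. Then there is a Gorenstein $h$-vector of socle degree $e$ with
\[
h_j=\sum_{d\le j}\beta_d+\sum_{d\le e-j}\gamma_d\qquad(1\le j\le e/2).
\]
\end{proposition}

\begin{proof}
Apply Lemma \ref{build} with $X=X(\beta)$, $Z_1=X(\gamma)$, the single functional $\phi_1$, and $j=\lfloor e/2\rfloor$. The functions in $T_{e-j}$ vanishing on $Z_1$ form a space of dimension $H_X(e-j)-H_{Z_1}(e-j)=|X\setminus Z_1|$. So this space contains the indicator function of each point of $X\setminus Z_1$.
\end{proof}

\begin{theorem}\label{three}
Let $i\ge2$ and $e\ge2i+2$, and let $h_{i-1},h_i,h_{i+1}$ be positive integers. Assume one of the following:
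\begin{itemize}
\item[(a)] $h_{i-1}\ge h_i$ or $h_i\le h_{i+1}$;
\item[(b)] $i=2$, and for some integer $n\ge3$,
\[
h_1\ge n+\frac1n\binom{n+e-3}{e-2},\qquad
h_2-h_3\le\binom{n+e-4}{e-2}-\binom{n+1}3.
\]
\end{itemize}
Then these integers are the entries of degrees $i-1,i,i+1$ of a Gorenstein $h$-vector of socle degree $e$ if and only if some $O$-sequence $\ell$ satisfies \eqref{G} for $j=i-1$ and $j=i$.
\end{theorem}

\begin{proof}
Necessity is Proposition \ref{necessary}. For the converse, note that only four entries of $\ell$ are involved:
\[
p=\ell_i,\qquad p'=\ell_{i+1},\qquad q'=\ell_{e-i},\qquad q=\ell_{e-i+1}.
\]
Four nonnegative integers occur in this way if and only if
\begin{equation}\label{O}
p\ge[p']_{i+1,i},\qquad p'\ge[q']_{e-i,i+1},\qquad q'\ge[q]_{e-i+1,e-i}.
\end{equation}
Choose a solution with $q+q'$ minimal. Conditions \eqref{G} are preserved if we lower $p$ and $q$, or $p'$ and $q'$, by the same amount. So minimality has two consequences:
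\begin{itemize}
\item either $q=0$, or the first inequality in \eqref{O} is an equality;
\item the second or the third inequality in \eqref{O} is an equality.
\end{itemize}
If $p=0$, then all four numbers vanish and the three entries are equal. In that case use Proposition \ref{sufficient} with $\beta=(1,h_i-1)$ and $\gamma=0$. So assume $p>0$. Define an $O$-sequence $\gamma$ by
\[
\gamma_d=[q']_{e-i,d}\ \ (d\le e-i),\qquad \gamma_{e-i+1}=q,
\]
with all later entries zero.

\medskip
\noindent\underline{Case 1}: \emph{the first or third inequality in \eqref{O} is an equality.} Put
\[
\beta_d=[p]_{i,d}\ \ (d\le i),\qquad \beta_{i+1}=p',\qquad \beta_d=\gamma_d\ \ (d\ge i+2).
\]
By \eqref{O}, $\beta$ is an $O$-sequence and $\gamma\le\beta$. Proposition \ref{sufficient} gives a Gorenstein $h$-vector $h'$ with the required differences $p-q$ and $p'-q'$, and with
\[
h'_{i-1}=\rho_i(p)+\sigma_{e-i}(q')+q,\qquad h'_i=\sigma_i(p)+\sigma_{e-i}(q').
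\]
If the third inequality is an equality, then $h'_{i-1}=\rho_i(p)+\sigma_{e-i+1}(q)\le h_{i-1}$. If the first one is, then $h'_i=\rho_{i+1}(p')+\sigma_{e-i}(q')\le h_i$. Either way, the three entries of $h'$ fall short by the same nonnegative amount. Adding that amount to $\beta_1$ finishes this case.

\medskip
\noindent\underline{Case 2}: \emph{the first and third inequalities are strict.} Then $q=0$, $q'>0$ and $p'=[q']_{e-i,i+1}\le q'$. If $p'=q'$, we could replace both by zero, contrary to minimality. Thus $h_{i-1}<h_i>h_{i+1}$, so (b) holds and $i=2$.

Put $K=\binom{n+e-4}{e-2}$, so that $[K]_{e-2,3}=\binom{n+1}3$ and $[K]_{e-2,1}=n-1$. If $q'>K$, then by (b) we could replace $(p',q')$ by $(K-h_2+h_3,K)$. Hence $q'\le K$, and $n_0=1+\gamma_1$ is at most $n$.

Apply Proposition \ref{sufficient} with $\beta=\gamma$, and write $Z=X(\gamma)$. The resulting vector satisfies
\begin{gather*}
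h'_1=n_0+|Z|,\qquad h'_2=\rho_3(p')+\sigma_{e-2}(q')\le h_2,\\
h'_2-h'_1=\gamma_2<h_2-h_1,\qquad h'_3-h'_2=h_3-h_2.
\end{gather*}
We first make the codimension equal to $h_1$, keeping $h'_2\le h_2$ and keeping the difference $h'_3-h'_2$. If $h'_1\le h_1$, it suffices to add $h_1-h'_1$ to $\beta_1$.

Suppose instead that $h'_1>h_1$, and put $\tau=h_1-n_0<|Z|$. The points of $Z$ impose independent conditions on forms of degree $e-2$. So a subset $S\subset Z$ spanning a vector space of dimension $d\le n$ satisfies
\[
|S|\le\binom{d+e-3}{e-2}\le\frac dn\binom{n+e-3}{e-2}\le d\tau.
\]
By Theorem \ref{horn}, $Z$ can be partitioned into exactly $\tau$ nonempty linearly independent sets. Let $T''\subset T'$ be the subalgebra generated by $T_1$ and the indicator functions of these sets in $E_1$. Then $\dim T''_1=h_1$, and $T''_j=T'_j$ for $j\ge2$. Since $h'_1=\dim T'_1$, the pairing $T'_1\times T'_{e-1}\to k$ given by $\phi_1$ has zero left kernel. Hence the restriction of $\phi_1$ to $T''$ defines a Gorenstein algebra with entries $h_1,h'_2,h'_3$ in degrees $1,2,3$.

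Finally, \eqref{G} gives $h_1\ge\rho(h_2-h_1)$, that is, $h_2\le\binom{h_1+1}2$. Also $h_3<h_2$. So we may apply Lemma \ref{addpoint} repeatedly, in $h_1$ variables, to raise the entries of degrees 2 and 3 together until they equal $h_2$ and $h_3$.
\end{proof}

For $e=6$ or $7$, a Gorenstein $h$-vector is determined by $(h_1,h_2,h_3)$, so Theorem \ref{three} classifies all those satisfying (a) or (b). In the unimodal case the criterion needs only one parameter, and its value zero gives the SI-sequences.

\begin{corollary}\label{unimodal}
Let $1\le r\le a\le b$. The vector $(1,r,a,b,a,r,1)$, with $e=6$, or $(1,r,a,b,b,a,r,1)$, with $e=7$, is Gorenstein if and only if there is an integer $q\ge0$ such that
\[
r\ge\rho(a-r+q)+\sigma_{e-1}(q),\qquad b-a\le(a-r+q)\mac2-[q]_{e-1,e-2}.
\]
The least codimension of a unimodal Gorenstein $h$-vector that is not an SI-sequence is 9 for $e=6$, and 10 for $e=7$.
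\end{corollary}

\begin{proof}
For necessity, take $q=\ell_{e-1}$ in Proposition \ref{necessary}. For sufficiency, put $p=a-r+q$, $q'=[q]_{e-1,e-2}$ and $p'=b-a+q'$. Then \eqref{O} holds, with equality in its third part. The construction in Case 1 above applies, since it then uses only the bound on $h_1$.

A vector that is not an SI-sequence requires $q\ge1$. If $q\ge2$, then $r\ge\sigma_{e-1}(2)=2e-1>e+3$. If $q=1$, then
\[
(a-r)\mac2<b-a\le(a-r+1)\mac2-1
\]
forces $a-r\ge2$, and so $r\ge e+3$. Equality is attained by $(1,9,11,14,11,9,1)$ and $(1,10,12,15,15,12,10,1)$.
\end{proof}

When $e=6$, hypothesis (b) requires $h_1\ge8$. We now show that no two-peaked vectors exist below that codimension. The proof ends with two ideas from elsewhere: the commuting operators used for flat extensions of moment matrices \cite{LM}, and a special case of Gulliksen's inequality for faithful modules \cite{Gu}. We prove what we need directly.

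\begin{theorem}\label{eight}
The Gorenstein $h$-vectors of socle degree 6 and codimension at most 7 are precisely the SI-sequences. Nonunimodal Gorenstein $h$-vectors of socle degree 6 and codimension $r$ exist if and only if $r\ge8$.
\end{theorem}

\begin{proof}
For $r\ge8$, the triple $(r,r+13,r+12)$ satisfies Theorem \ref{three}, with $n=3$ and $(\ell_2,\ell_3,\ell_4,\ell_5)=(13,4,5,0)$. All SI-sequences occur by Corollary \ref{unimodal}.

Now let $A$ be Gorenstein of socle degree 6 and codimension $r\le7$, defined by a functional $\phi$. We may assume that $k$ is algebraically closed. If $\ell_5>0$, then \eqref{G} gives $r\ge2+6$. So $\ell_5=0$, whence $h_2-h_1=\ell_2$ and $h_3-h_2\le\ell_2\mac2$. It remains to rule out $h_2>h_3$.

Suppose $h_2>h_3$. Then $\ell_4>\ell_3$, which forces $\ell_3\ge4$. If $\ell_3\ge6$, then $h_2\ge\rho_3(6)+\sigma_4(7)=31$, whereas $h_2\le28$. Hence $(\ell_3,\ell_4)$ is $(4,5)$ or $(5,6)$.

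Apply Lemma \ref{split} with $j=2$, taking $U$ minimal among the maximizing subspaces. Put $P=0:Q$, $C=A/P$ and $c_d=\dim C_d$.

\medskip
\noindent\emph{Claim 1: $Q\subset P$.}

Let $\psi\in A_5^*$, and let $U_0$ and $W_0$ be the left and right kernels of the pairing $U\times A_1U\to k$ defined by $\psi$. They have the same codimension, and $A_1U_0\subset W_0$. So $U_0$ is also a maximizing subspace, and $U_0=U$. As $\psi$ was arbitrary, $A_1U^2=0$. There is no socle in degree 4, so $U^2=0$. This proves the claim.

\medskip
Thus $M=P/Q$ is defined, and $\phi$ pairs $M_d$ perfectly with $M_{6-d}$. As in Proposition \ref{necessary}, $L$ is injective on $C$ in degrees $\le3$, and $\dim\ol C_4=\ell_4$. Since $\ol C$ is a quotient of $\ol A$, Macaulay's bound gives $\dim\ol C_3=\ell_3$. Now $M$ is the kernel of $B\to C$, so $\dim M_2=\dim M_3$, and $L$ is injective on $M$ in degree 2. By duality, $L$ is bijective on $M$ in degrees 2 and 3. With $m=\dim M_2$, we have $h_2=c_2+c_4+m$.

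\medskip
\noindent\emph{Claim 2: the space $V=P_1$ satisfies $\dim V\le4$ and $\dim V^2\ge m+3$.}

If $(\ell_3,\ell_4)=(5,6)$, the Hilbert function of $\ol C$ is at least $(1,3,4,5,6)$. Equality holds because $c_2+c_4\le28$. So $c_1=4$ and $c_2+c_4=27$.

If $(\ell_3,\ell_4)=(4,5)$, let $J\subset R$ be generated by the relations of $C$ of degree at most 4. By Lemma \ref{MG}(ii), $\ol{R/J}$ has dimension $d+1$ in each degree $d\ge3$. In large degrees, multiplication by a general linear form is injective on $R/J$, and so is $L$, by Theorem \ref{cohn}. Hence $J$ defines a scheme of dimension 2 and degree 1, which contains a plane. Therefore $C$ has a quotient with $h$-vector $(1,3,6,10,15)$. Its dual is an ideal $Q'\subset Q$ with $\dim Q'_2-\dim Q'_3=5$. By minimality $U=Q'_2$, so $c_4=15$. It follows that $c_1=3$ and $c_2+c_4=21$.

In both cases the claim follows from $\dim V=r-c_1\le7-c_1$ and
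\[
c_2+c_4+m=h_2\le\binom{c_1+1}2+c_1\dim V+\dim V^2.
\]

\medskip
\noindent\emph{Claim 3: some $y\in R_1$ induces bijections $M_2\to M_3\to M_4$.}

Let $N$ be the quotient of $R\otimes M_2$ by the submodule generated by the kernel of $R_1\otimes M_2\to M_3$. Then $N$ agrees with $M$ in degrees 2 and 3, so $L$ is surjective on $N$ in all degrees $\ge2$. The operators $X_c=L^{-1}x_c$ on $D\otimes M_2$ commute, because $L^2X_cX_{c'}=x_cx_{c'}$. Substituting them for the variables gives a well-defined map $\theta\colon D\otimes N\to D\otimes M_2$. This map is the identity in degree 2 and satisfies $\theta L=\theta$. Hence every power of $L$ is injective on $D\otimes N_2$, and $L$ is bijective on $N$ in all degrees $\ge2$. Thus $N$ has no socle, and a general linear form $y$ is a nonzerodivisor on it. This gives the first bijection, and duality gives the second.

\medskip
The operators $Y_c=y^{-1}x_c$ on $M_2$ commute. They are self-adjoint for the nondegenerate symmetric form $\langle p,q\rangle=\phi(y^2pq)$. Let $\mathcal L=k[Y_1,\dots,Y_r]$. For $u,v\in V$ and $f\in R_4$,
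\begin{equation}\label{moment}
\phi(fuv)=\langle f(Y)(yu),\,yv\rangle.
\end{equation}
Indeed, $y\cdot g(Y)(yu)=gu$ in $M_3$ for every quadric $g$, and $f$ is a sum of products of two quadrics.

Let $W\subset V$ be any subspace of dimension 2, with basis $u,v$. Consider
\[
\Lambda_W=\{(F(yu),F(yv)):F\in\mathcal L\}\subset M_2\oplus M_2.
\]
This space is isotropic for the nondegenerate alternating form that sends $((p,q),(p',q'))$ to $\langle p,q'\rangle-\langle q,p'\rangle$. So $\dim\Lambda_W\le m$. Pairing with $yV$ maps $\Lambda_W$ to the space of bilinear forms on $W\times V$. By \eqref{moment} and Gorenstein duality, the image has dimension at least $\dim WV$. Hence
\[
m+3\le\dim V^2\le\dim WV+\dim\operatorname{Sym}^2(V/W)\le m+3.
\]
Equality must hold throughout, for every $W$. Thus $\dim V=4$, and we obtain two further conclusions.
\begin{itemize}
\item[(A)] If $F\in\mathcal L$ and $\langle F(yW),yV\rangle=0$, then $F(yW)=0$.
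\item[(B)] The map $\operatorname{Sym}^2V\to A_2$ is injective, since any element of its kernel vanishes modulo every $W$.
\end{itemize}

By (B) and \eqref{moment}, for each $\xi\in V^*$ there is $F_\xi\in\mathcal L$ with $\langle F_\xi(yu),yv\rangle=\xi(u)\xi(v)$ for all $u,v\in V$. By (A), $F_\xi$ kills $y\ker\xi$. Since $\mathcal L$ is commutative, $F_\xi F_\eta$ kills $yV$ whenever $\xi$ and $\eta$ are independent.

Fix $\eta\ne0$. The tensors $\xi\otimes\xi$, with $\xi$ independent of $\eta$, span all symmetric bilinear forms on $V$. So some linear combination $F$ of the corresponding $F_\xi$ satisfies $\langle F(yu),yv\rangle=\langle yu,yv\rangle$ for all $u,v\in V$. By (A), $1-F$ kills $yV$. Then so does $F_\eta=F_\eta(1-F)+F_\eta F$. This contradicts $\eta\ne0$.
\end{proof}

\begin{remark}
In socle degrees 6 and 7, the vectors left undecided have $h_1<h_2>h_3$ and fail hypothesis (b) of Theorem \ref{three}. For large $r=h_1$, that hypothesis allows $h_2-h_3$ to be as large as $(24^{1/3}+o(1))\,r^{4/3}$ when $e=6$, and $(120^{1/4}+o(1))\,r^{5/4}$ when $e=7$. Some such hypothesis is needed. For instance, $(1,7,21,20,21,7,1)$ satisfies \eqref{G} for $j=1,2$, but it is not Gorenstein by Theorem \ref{eight}.
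\end{remark}

\end{document}
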